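# The upper limit is already a solution: a short proof of the continuum limit of nondominated sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calder proved that the rescaled Pareto depth of a Poisson process of intensity $nf$ converges almost surely to the nondecreasing viscosity solution of $u_{x_1}\cdots u_{x_d}=(c_d/d)^df$, whenever that solution is unique. Here $f$ need only be measurable and locally bounded. We give a short proof in this generality. The main observation is that the pointwise upper limit along any subsequence is itself a solution. Uniqueness then gives convergence without a compactness argument or a comparison principle.

## 1. The theorem

Order $\mathbb R^d$ coordinatewise. A *chain* is a totally ordered set, and $\ell(A)$ is the largest size of a chain in a finite set $A$. A *box* is a set $R=[y,z]=\prod_i[y_i,z_i]$ with $y\le z$, and $|R|$ is its volume, possibly zero. We write $\mathbf 1=(1,\dots,1)$, and $|\alpha|=\sum_i\alpha_i$ for $\alpha\in\mathbb Z_{\ge0}^d$.

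The constant $c=c_d\in(0,\infty)$ is defined by the theorem of Hammersley [11] (for $d=2$) and Bollobás and Winkler [3]: if $Y_1,Y_2,\dots$ are independent and uniform in $[0,1]^d$, then
$$m^{-1/d}\,\ell(\{Y_1,\dots,Y_m\})\to c\quad\text{in probability.}\tag{1}$$

Let $f:\mathbb R^d\to[0,\infty)$ be locally bounded and Lebesgue measurable, with upper and lower semicontinuous envelopes $f^*$ and $f_*$. Consider the problem
$$u_{x_1}\cdots u_{x_d}=(c/d)^df\ \text{ in }(0,\infty)^d,\qquad u=0\ \text{ on }\partial(0,\infty)^d.\tag{P}$$
A *viscosity solution* of (P) is a continuous function $v$ on $[0,\infty)^d$ that vanishes on the boundary and has the following property. For every $x\in(0,\infty)^d$ and $\varphi\in C^1(\mathbb R^d)$, with $p=D\varphi(x)$:

- if $v-\varphi$ has a local minimum at $x$, then $p_1\cdots p_d\ge(c/d)^df_*(x)$;
- if $v-\varphi$ has a local maximum at $x$, then $p_1\cdots p_d\le(c/d)^df^*(x)$.

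Given locally finite sets $\Pi_n\subset\mathbb R^d$, put
$$L_n(R)=n^{-1/d}\,\ell(\Pi_n\cap R),\qquad u_n(x)=L_n([0,x]).$$
Nondominated sorting of $\Pi_n\cap[0,\infty)^d$ assigns each of its points $x$ to front number $n^{1/d}u_n(x)$.

**Theorem** (Calder [5, Theorem 2]). *Let $\Pi_n$, $n\ge1$, be Poisson processes of intensity $nf$ on one probability space, with arbitrary dependence between different $n$. Suppose that (P) has a unique nondecreasing viscosity solution $u$. Then, with probability one, $u_n\to u$ locally uniformly on $[0,\infty)^d$.*

### Previous proofs

Deuschel and Zeitouni [9] found a variational formula for the longest chain in an inhomogeneous planar sample. Calder, Esedoḡlu and Hero [7] proved the continuum limit in every dimension, for i.i.d. samples whose density is uniformly continuous on a bounded Lipschitz domain and zero outside it. They prove convergence to the value function of a variational problem and show that this function solves (P).

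Calder [5] proved the theorem above without the variational problem. His proof has four stages:

1. almost sure asymptotics in cubes, from Talagrand's inequality;
2. a Hölder estimate and the extraction of locally uniformly convergent subsequences;
3. asymptotics in simplices, and then in curved regions cut out by test functions;
4. verification of (P), by comparing level sets of $u_n$ with those regions near approximate contact points.

Cook and Calder [8] made this method quantitative for positive Lipschitz intensities. Bou-Rabee and Morfe [4] built on it to treat planar Pareto hull peeling. See also the lecture notes [6]. I know of no simpler proof than that of [5] in the generality above.

### What is new

The statement is Calder's, and the contribution here is the proof. Its only probabilistic input is the following property.

> **Box law.** Whenever $R$ is a box and $0\le a\le f\le b$ almost everywhere on a neighbourhood of $R$, with $a,b$ constants,
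> $$c\,(a|R|)^{1/d}\le\liminf_{n\to\infty}L_n(R)\le\limsup_{n\to\infty}L_n(R)\le c\,(b|R|)^{1/d}.\tag{B}$$

The new step is deterministic and does not assume uniqueness.

**Proposition.** *Suppose that locally finite sets $\Pi_n$ satisfy the box law. Then, for every infinite $S\subset\mathbb N$, the function*
$$v_S(x)=\limsup_{n\to\infty,\ n\in S}u_n(x)$$
*is a nondecreasing viscosity solution of (P).*

This removes the extraction in stage 2, all of stage 3, and the level sets and approximate contact points of stage 4. They are replaced by two inequalities, one for joining chains and one for cutting them. Stage 1 is replaced by the following lemma.

**Lemma.** *Poisson processes $\Pi_n$ of intensity $nf$, coupled in any way, satisfy the box law with probability one.*

Apart from (1), which defines the constant, and textbook probability, we use only the bounded differences inequality [12]. It says that if $Z$ is a measurable function of $m$ independent random elements, and changing any one of them changes $Z$ by at most $K$, then
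$$\mathbb P(|Z-\mathbb EZ|>t)\le2\exp\bigl(-2t^2/(mK^2)\bigr)\qquad(t>0).\tag{2}$$

**Borrowed ideas.** Joining and cutting are the two halves of dynamic programming, which [7] applies to the continuum value function. The slab argument for continuity, and the use of finitely many boxes with the AM–GM inequality, occur in [5]. The Proposition is in the spirit of the principle of Barron and Jensen [1] that, for convex Hamiltonians, infima of solutions are solutions. The concentration argument in the Lemma is a crude form of that of Bollobás and Brightwell [2], which follows Frieze [10].

## 2. Proof of the Proposition

Write $v=v_S$. The bounds (B) remain true along $S$, and all limits in $n$ in this section are taken along $S$.

### Continuity and boundary values

Each $u_n$ is nondecreasing, hence so is $v$. By (B) for $R=[0,x]$, the function $v$ is finite and vanishes on the boundary.

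Let $x,y\in[0,M]^d$ and $\delta=\max_i|x_i-y_i|$, and let $b$ bound $f$ near $[0,M]^d$. The box $[0,x]$ is covered by $[0,y]$ and the $d$ boxes
$$\{z\in[0,M]^d:\ y_i\le z_i\le y_i+\delta\},\qquad i=1,\dots,d,$$
each of volume at most $M^{d-1}\delta$. Since $\ell(A\cup A')\le\ell(A)+\ell(A')$, (B) gives
$$v(x)\le v(y)+dc\,(bM^{d-1}\delta)^{1/d}.$$
Exchanging $x$ and $y$ shows that $v$ is continuous.

Now fix $x\in(0,\infty)^d$ and $\varphi\in C^1(\mathbb R^d)$, and put $p=D\varphi(x)$.

### At a minimum, join two chains

Suppose that $v-\varphi$ has a local minimum at $x$, so that
$$v(x)-v(y)\le p\cdot(x-y)+o(|x-y|)\qquad\text{as }y\to x.\tag{3}$$
Taking $y=x-he_i$ with $h\downarrow0$ gives $p_i\ge0$. We may therefore assume $f_*(x)>0$.

Fix $0<a<f_*(x)$ and $q\in(0,\infty)^d$. Put $y=x-hq$, with $h>0$ so small that $y\ge0$ and $f\ge a$ near $[y,x]$. The union of a chain in $[0,y]$ and a chain in $[y,x]$ is a chain, and the two share at most one point. Hence
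$$u_n(x)\ge u_n(y)+L_n([y,x])-n^{-1/d}.$$
Since $\limsup(s_n+t_n)\ge\limsup s_n+\liminf t_n$ for bounded sequences, (B) gives
$$v(x)\ge v(y)+ch\,(a\,q_1\cdots q_d)^{1/d}.$$
Combine this with (3), divide by $h$, and let $h\downarrow0$:
$$p\cdot q\ge c\,(a\,q_1\cdots q_d)^{1/d}.$$
Choose $q_i=1/(p_i+\varepsilon)$ with $\varepsilon>0$. Then $p\cdot q\le d$, so $\prod_i(p_i+\varepsilon)\ge(c/d)^da$. Letting $\varepsilon\downarrow0$ and $a\uparrow f_*(x)$ gives
$$p_1\cdots p_d\ge(c/d)^df_*(x).$$

### At a maximum, cut a chain

Suppose that $v-\varphi$ has a local maximum at $x$, so that
$$v(y)-v(x)\le p\cdot(y-x)+o(|x-y|)\qquad\text{as }y\to x.\tag{4}$$
Taking $y=x+he_i$ with $h\downarrow0$ gives $p_i\ge0$. We may assume that every $p_i$ is positive, since otherwise the product $P=p_1\cdots p_d$ vanishes.

Fix $b>f^*(x)$ and an integer $k\ge1$. Define the grid
$$x^\alpha=x-h\,(\alpha_1/p_1,\dots,\alpha_d/p_d),\qquad\alpha\in\mathbb Z_{\ge0}^d.$$
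Take $h>0$ so small that the finitely many boxes $R_\alpha=[x^{\alpha+\mathbf 1},x]$ with $|\alpha|=k$ lie in an open subset of $(0,\infty)^d$ on which $f\le b$. We claim that
$$u_n(x)\le\max_{|\alpha|=k}\bigl\{u_n(x^\alpha)+L_n(R_\alpha)\bigr\}.\tag{5}$$

Indeed, give each $z\in[0,x]$ the label $\beta$ with $\beta_i=\lfloor p_i(x_i-z_i)/h\rfloor$, so that $x^{\beta+\mathbf 1}\le z\le x^\beta$. The labels of a finite chain are totally ordered. They therefore lie on an infinite lattice path that starts at $0$ and has steps in $\{e_1,\dots,e_d\}$. Let $\alpha$ be the position of this path after $k$ steps. A point of the chain has either label $\beta\ge\alpha$, and then lies in $[0,x^\alpha]$, or label $\beta\le\alpha$, and then lies in $R_\alpha$. This proves (5).

For $|\alpha|=k$, (4) and the AM–GM inequality give, respectively,
$$v(x^\alpha)\le v(x)-kh+o(h),\qquad |R_\alpha|^{1/d}=\frac h{P^{1/d}}\prod_i(\alpha_i+1)^{1/d}\le\frac{(k+d)h}{d\,P^{1/d}}.$$
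Upper limits are subadditive and commute with finite maxima. Taking the upper limit in (5) with $h$ fixed, and using (B), we obtain
$$v(x)\le v(x)-kh+o(h)+\frac cd\Bigl(\frac bP\Bigr)^{1/d}(k+d)h.$$
Cancel $v(x)$, divide by $h$, and let $h\downarrow0$. This gives $P\le(c/d)^d\,b\,(1+d/k)^d$. Letting $k\to\infty$ and $b\downarrow f^*(x)$ yields
$$p_1\cdots p_d\le(c/d)^df^*(x).\qquad\blacksquare$$

## 3. Proof of the Lemma

### Cubes

Let $H_s$ be the length of a longest chain of a unit-rate Poisson process in $[0,s]^d$. The number of points divided by $s^d$ tends to $1$ in probability. Conditioning on this number and using (1) gives $H_s/s\to c$ in probability. We improve this to
$$\mathbb P(|H_s/s-c|>\varepsilon)=O(s^{-2d})\quad\text{as }s\to\infty,\text{ for each }\varepsilon>0.\tag{6}$$

Divide $[0,s]^d$ into *cells* according to the value of $\beta=(\lfloor z_1\rfloor,\dots,\lfloor z_d\rfloor)$, and group the cells into *layers* according to $|\beta|$. There are at most $(s+1)^d$ cells and $ds+1$ layers. A chain meets at most one cell in each layer, because comparable vectors with the same coordinate sum are equal.

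Put $K=\lceil s^{1/4}\rceil$. Let $H_s'$ be the length of a longest chain after every cell with more than $K$ points has been emptied. The number $N$ of points in a cell is Poisson with mean at most $1$, so $\mathbb P(N>K)\le\mathbb E\binom NK\le1/K!$. Thus $\mathbb P(H_s\ne H_s')\le(s+1)^d/K!$.

The configurations in different layers are independent. Changing one layer changes $H_s'$ by at most $K$: both values lie between $G$ and $G+K$, where $G$ is the value when that layer is empty. By (2),
$$\mathbb P(|H_s-\mathbb EH_s'|>\varepsilon s)\le\frac{(s+1)^d}{K!}+2\exp\Bigl(-\frac{2\varepsilon^2s^2}{(ds+1)K^2}\Bigr).$$
For each $\varepsilon>0$, the right side decays faster than every power of $s$. Since $H_s/s\to c$ in probability, it follows that $\mathbb EH_s'/s\to c$. The same bound, with $\varepsilon/2$ in place of $\varepsilon$, now gives (6).

### Boxes

Let $Q$ be a box with rational corners and positive volume. Let $a$ and $b$ be the essential infimum and supremum of $f$ on $Q$.

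Translations and positive rescalings of the axes preserve chains. So the longest chain in $Q$ of a Poisson process of constant intensity $n\lambda$ has length distributed as $H_{(n\lambda|Q|)^{1/d}}$, where $H_0=0$. The intensity of a Poisson process can be raised by adding an independent Poisson process, and adding points cannot decrease $\ell$. Hence $\ell(\Pi_n\cap Q)$ lies stochastically between $H_{(na|Q|)^{1/d}}$ and $H_{(nb|Q|)^{1/d}}$. By (6), for each $\varepsilon>0$ the inequalities
$$(c-\varepsilon)(a|Q|)^{1/d}\le L_n(Q)\le(c+\varepsilon)(b|Q|)^{1/d}$$
fail with probability $O(n^{-2})$.

The first Borel–Cantelli lemma requires no independence. So, with probability one, the inequalities (B) hold simultaneously for these countably many triples $(Q,a,b)$.

On this event, let $R,a,b$ be arbitrary as in the box law. The upper bound follows by approximating $R$ from outside by rational boxes contained in the given neighbourhood. The lower bound is trivial if $|R|=0$, and otherwise follows by approximating $R$ from inside. $\blacksquare$

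## 4. Proof of the Theorem

By the Lemma, we may fix a realization that satisfies the box law. By the Proposition and uniqueness, $v_S=u$ for every infinite $S\subset\mathbb N$. Given $x$, choose $S$ along which the numbers $u_n(x)$ tend to their lower limit. Then
$$\liminf_{n\to\infty}u_n(x)=v_S(x)=u(x)=v_{\mathbb N}(x)=\limsup_{n\to\infty}u_n(x).$$
Thus $u_n\to u$ pointwise.

Pointwise convergence of nondecreasing functions to a continuous function is locally uniform, by Pólya's classical argument. Cover $[0,M]^d$ by finitely many boxes $[y,z]\subset[0,M]^d$ with $u(z)-u(y)\le\varepsilon$. For $x\in[y,z]$,
$$u_n(y)-u(y)-\varepsilon\le u_n(x)-u(x)\le u_n(z)-u(z)+\varepsilon.$$
Hence $\limsup_n\sup_{[0,M]^d}|u_n-u|\le\varepsilon$ for all $M,\varepsilon>0$. $\blacksquare$

## 5. Samples of fixed size

Since only the box law was used, the sampling model of [7] is covered as well.

**Corollary.** *The Theorem also holds for $\Pi_n=\{X_1,\dots,X_n\}$, where the $X_i$ are i.i.d. with locally bounded density $f$. If $f$ vanishes outside some cube $[0,M]^d$, the convergence is uniform on $[0,\infty)^d$.*

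*Proof.* Fix $\delta\in(0,1)$. Let $N_n^\pm$ be Poisson variables with means $(1\pm\delta)n$, independent of the $X_i$. The sets $\{X_i:i\le N_n^\pm\}$ are Poisson processes, so almost surely they satisfy the box law for $(1\pm\delta)f$. By Chernoff's bound and Borel–Cantelli, almost surely $N_n^-\le n\le N_n^+$ for all large $n$. Letting $\delta\to0$ along a sequence gives the box law for $\Pi_n$, and Section 4 applies.

If $f$ vanishes outside $[0,M]^d$, then almost surely $u_n(x)=u_n(\min(x,M\mathbf 1))$ for all $n$ and $x$, with the minimum taken coordinatewise. The limit $u$ satisfies the same identity, so uniform convergence on $[0,M]^d$ gives uniform convergence on $[0,\infty)^d$. $\blacksquare$
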